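\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\op}{\operatorname}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\id}{\mathrm{id}}
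\newcommand{\red}{\mathrm{red}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\fq}{\tilde{/}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\St}{St}

\numberwithin{equation}{section}

\title[Quotients $G/H$ beyond supersymmetry]
{Quotients $G/H$ beyond supersymmetry:\\ Chevalley's theorem and its exact range}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Masuoka and Takahashi \cite{MT} constructed the quotient $G/H$ of an affine algebraic supergroup by a closed sub-supergroup. Coulembier and Sherman \cite{CS1} obtained such quotients in geometrically reductive, maximally nilpotent tensor categories over an algebraically closed field. We construct $G/H$, as a subscheme of a Grassmannian, in every symmetric tensor category of moderate growth over any field. In positive characteristic we prove Chevalley's theorem in this generality: $H$ is the stabilizer of a line, and $G/H$ is quasi-projective. This is optimal. All quotients $G/H$ in a tensor category are quasi-projective if and only if the category has moderate growth (in positive characteristic) or is Tannakian (in characteristic zero). In positive characteristic we also determine exactly the categories in which every $G/H$ is glued from spectra of invariant algebras, as it is for supergroups.
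\end{abstract}

\maketitle

\noindent
{\sc Key Words:}
affine algebraic group, symmetric tensor category, moderate growth, quasi-projective scheme, faisceau

\medskip
\noindent
{\sc Mathematics Subject Classification (2020):}
14L15, 14M17, 14M30, 16T05, 18M25

\section{Introduction}\label{sec:intro}

The base field $\Bbbk$ is arbitrary, and $p\ge 0$ denotes its characteristic. Tensor categories are symmetric, and their objects have finite length. Algebras and Hopf algebras in them are commutative.

\subsection{Quotients $G/H$}
Let $G$ be an affine algebraic group scheme and $H$ a closed subgroup scheme. Chevalley's theorem says that $H$ is the stabilizer of a line in some representation $V$ of $G$. The orbit of the line is a subscheme of $\PP(V)$, and it represents the faisceau $G\fq H$, the fppf sheaf of cosets. Thus $G/H$ exists and is quasi-projective; see \cite[II, \S2 and III, \S3]{DG}.

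Brundan \cite{B} raised the corresponding question for supergroups. There a subspace need not have a top exterior power, and the classical proof breaks down. Masuoka and Zubkov \cite{MZ1} proved that $G\fq H$ is nevertheless a Noetherian superscheme. Masuoka and Takahashi \cite[Theorem 4.12]{MT} then built this superscheme by gluing the spectra of the $H$-invariants of suitable $H$-stable affine open subsets of $G$. Non-affine supergroups are treated in \cite{MZ2}, and free actions on smooth superschemes in \cite{MOT}.

\subsection{Beyond supersymmetry}
Supergroups are the groups in the tensor category of super-vector spaces, and the question makes sense in any tensor category $\cC$. One says that $\cC$ has \emph{moderate growth} if, for every object $X$, the length of $X^{\ot n}$ is bounded by an exponential function of $n$. Suppose for a moment that $\Bbbk$ is algebraically closed. If $p=0$, such categories are representation categories of supergroups, by Deligne's theorem \cite{D2}. If $p>0$ there are many others, notably the higher Verlinde categories of \cite{BEO}.

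The most general earlier result known to us is due to Coulembier and Sherman \cite{CS1}. For $\Bbbk$ algebraically closed and $p>0$, they prove that $G/H$ is a scheme of finite type, provided that $\cC$ is geometrically reductive and maximally nilpotent. The higher Verlinde categories have these two properties \cite{C2}, \cite{CFNO}. The representation category of a non-trivial ordinary group never has both. Benson, Etingof and Ostrik \cite{BEO} conjectured that every category of moderate growth admits a tensor functor to the union of the higher Verlinde categories; see \cite{CF}, \cite{OAI} for the case of finite categories. We use neither the conjecture nor these cases of it.

\subsection{Gluing vs.~embedding}
In a general tensor category one cannot hope to glue $G/H$ from affine pieces. For example, in $\cC=\Rep\op{SL}_2$ the plane $\PP(\Bbbk^2\oplus\Bbbk)$ is a quotient $G/H$. Its open subschemes in $\cC$ are the $\op{SL}_2$-stable ones, and none of those which meet the line at infinity is affine. For this reason we return to Chevalley's method. Projective spaces and Grassmannians exist as faisceaux in every tensor category, and their subschemes are cut out by equations and inequations as usual; see Section \ref{subsec:Gr}. We identify $G\fq H$ with such a subscheme, and ask only afterwards when it has an affine covering.

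\subsection{Main result and consequences}
Let $G$ be an affine algebraic group in a tensor category $\cC$, and let $H$ be a closed subgroup. We prove the following.

\begin{itemize}
\item[(I)] (Theorem \ref{mainthm}, the main theorem.) If $\cC$ has moderate growth, then $G\fq H$ is a $G$-stable subscheme of a Grassmannian. If in addition $p>0$, then $H$ is the stabilizer of a line $\one\subset V$ in a $G$-module, and $G\fq H$ is a subscheme of $\PP(V)$.
\item[(II)] (Theorem \ref{thm:range}.) The faisceau $G\fq H$ is quasi-projective for all $G\supset H$ if and only if either $p>0$ and $\cC$ has moderate growth, or $p=0$ and $\cC$ is Tannakian.
\item[(III)] (Theorem \ref{thm:glue}.) Let $p>0$. The gluing construction of \cite{MT} works for all $G\supset H$ if and only if, for every $Y\in\cC$, the invertible subobjects of positive degree in $\Sym Y$ generate an ideal which contains a power of $Y$.
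\end{itemize}

Thus (I) removes both hypotheses of \cite{CS1}, as well as the hypothesis on the field, and it adds quasi-projectivity to the conclusion. In (II) and (III) no growth condition is assumed beforehand.

Here is an outline of the proof of (I). Moderate growth yields a substitute for Cramer's rule, from which we deduce that orbits are subschemes. If $p>0$, a Frobenius twist turns a subobject into one which does have a top exterior power. This gives a line whose stabilizer is a nilpotent thickening of $H$, and a Hopf-module argument removes the thickening. For the converse in (II), we show that a projective embedding of the Grassmannian of $X$ in $X\oplus X$ forces the endomorphisms of $X$ to satisfy a polynomial identity.

These arguments occupy Section \ref{sec:main}. Section \ref{sec:prelim} fixes the language. Section \ref{sec:growth} proves the auxiliary commutative algebra, and names the sources of the ideas used in it.

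\section{Algebras, schemes and groups in a tensor category}\label{sec:prelim}

This section collects definitions and standard facts; see \cite{D1} and \cite{C1}.

\subsection{Tensor categories}
A \emph{tensor category} over $\Bbbk$ is an essentially small, $\Bbbk$-linear abelian, rigid symmetric monoidal category $\cC$ with $\End(\one)=\Bbbk$, in which every object $X$ has finite length $\ell(X)$. The unit $\one$ is simple, $\ot$ is exact, and tensor products of non-zero objects are non-zero; these three facts do not use finiteness of lengths. We work in $\Ind\cC$, and call the objects of $\cC$ \emph{finite}. Every object is the union of its finite subobjects. A vector space $E$ is identified with the object $E\ot\one$. Subquotients of vector spaces are again vector spaces.

A \emph{tensor functor} $F:\cC\to\cD$ is an exact $\Bbbk$-linear symmetric monoidal functor to a tensor category over $\Bbbk$ \emph{or over an extension field of} $\Bbbk$. It extends to a faithful exact functor on ind-objects which preserves colimits. We call $\cC$ \emph{Tannakian} if it has a tensor functor to the vector spaces over some extension field.

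\subsection{Algebras}
An \emph{algebra} is a commutative algebra $A$ in $\Ind\cC$. For subobjects $X,Y\subset A$ we write $XY$ for the image of $X\ot Y\to A$. We call $A$ a \emph{domain} if $A\neq0$ and $XY\ne0$ whenever $X,Y\ne0$. An algebra (resp., an $A$-module) is \emph{finitely generated} if it is a quotient of $\Sym Y$ (resp., of $A\ot Y$) with $Y$ finite. We call $A$ \emph{Noetherian} if every finitely generated $A$-module satisfies the ACC.

The \emph{free} modules $A\ot Y$, $Y\in\Ind\cC$, are flat. Free resolutions define $\Tor$, with the usual properties. Every module is a filtered colimit of cokernels of maps $A\ot X\to A\ot Y$ with $X$, $Y$ finite. Faithfully flat descent holds by the Barr--Beck theorem; see \cite[\S4]{D1}.

\subsection{Faisceaux and subschemes}
We write $\Spec A$ for the set-valued functor on algebras which is represented by $A$. A \emph{faisceau} is a functor which is a sheaf for the fppf topology, that is, for faithfully flat, finitely presented coverings. Given ideals $\fa,\fb$ of an algebra $S$, we define the \emph{subscheme} $\sU(\fa,\fb)$ of $\Spec S$ by
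\[ \sU(\fa,\fb)(R)=\{\, S\to R\mid \fa R=0,\ \fb R=R\,\}. \]
It is a faisceau. The \emph{open} subschemes are the $\sD(\fb)=\sU(0,\fb)$.

\begin{definition}\label{def:ff}
A morphism $\Spec A\to\Spec S$ is \emph{faithfully flat onto} $\sU(\fa,\fb)$ if $\fa A=0$, if $A$ is flat over $B=S/\fa$, and if a finitely generated $B$-module $M$ satisfies $A\ot_BM=0$ exactly when $\fb^nM=0$ for some $n$. If in addition $A\ot_SA=A$, we call it an \emph{embedding onto} $\sU(\fa,\fb)$.
\end{definition}

\begin{lemma}\label{lem:ff}
Suppose that $\Spec A\to\Spec S$ is faithfully flat onto $\sU=\sU(\fa,\fb)$. Then it factors through $\sU$, and $R\to A\ot_SR$ is faithfully flat for every point in $\sU(R)$. If it is an embedding, then $\Spec A=\sU$.
\end{lemma}
\begin{proof}
Taking $M=B/\fb B$ we get $\fb A=A$. The map $R\to A\ot_SR$ is flat. Let $M$ be an $R$-module with $A\ot_BM=0$, and let $M'\subset M$ be a finitely generated $B$-submodule. By flatness $A\ot_BM'=0$, so $RM'=R\fb^nM'=0$ for some $n$. Hence $M=0$. The last assertion holds because a faithfully flat epimorphism of algebras is an isomorphism.
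\end{proof}

\subsection{Affine groups and Hopf algebras}\label{subsec:groups}
An \emph{affine algebraic group} is a group functor $G=\Spec A$, where $A=\cO(G)$ is a finitely generated Hopf algebra. Its counit is denoted by $\varepsilon$. For $X\in\cC$, the $R$-linear automorphisms of $R\ot X$ form such a group $\GL(X)$, and $\GL(\one)=\Gm$. \emph{Closed subgroups} correspond to Hopf ideals.

A \emph{$G$-module} is a finite $A$-comodule. The $G$-modules form a tensor category $\Rep G$, whose ind-objects are all the $A$-comodules. If $\cC$ has moderate growth, so has $\Rep G$. A \emph{vector} of a $G$-module $V$ is a morphism $v:\one\to V$ in $\cC$. Its stabilizer $G_v$ is a closed subgroup. So is the stabilizer of a subobject $W\subset V$ in $\cC$, which consists of those $g\in G(R)$ with $g(R\ot W)=R\ot W$. The ideals of these subgroups are generated by matrix coefficients, so their formation commutes with tensor functors.

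We will use the \emph{Hopf-module theorem}, which holds in $\Ind\cC$ by \cite{T}: taking coinvariants is an equivalence from the category of Hopf modules over $A$ to $\Ind\cC$, with quasi-inverse $E\mapsto E\ot A$. In particular, $0$ and $A$ are the only ideals of $A$ which are stable under left translations.

For a closed subgroup $H$, let $G\fq H$ be the faisceau associated with $R\mapsto G(R)/H(R)$. The next definition expresses, in any $\cC$, the way in which the quotient is constructed in \cite[Corollary 4.10 and Theorem 4.12]{MT}.

\begin{definition}\label{def:glued}
We say that $G\fq H$ is \emph{glued from affine quotients} if there are ideals $I_1,\dots,I_m$ of $A$, stable under right translations by $H$ and with $\sum_jI_j=A$, together with embeddings $\Spec A_j\to G$ onto $\sD(I_j)$, such that each $A_j\supset A_j^H$ is a \emph{Galois extension}. The last condition means that $A_j$ is faithfully flat over the invariant subalgebra $A_j^H$, and that the canonical map $A_j\ot_{A_j^H}A_j\to A_j\ot\cO(H)$ is an isomorphism.
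\end{definition}

\subsection{Grassmannians and projective spaces}\label{subsec:Gr}
Let $W,V\in\cC$ and $S=\Sym(V^*\ot W)$. The $R$-points of $\Spec S$ are the $R$-linear maps $R\ot W\to R\ot V$. Those whose transpose is an epimorphism form a faisceau $\St(W,V)$, on which $\GL(W)$ acts freely. Put
\[ \Gr(W,V)=\St(W,V)\fq\GL(W),\qquad \PP(V)=\Gr(\one,V). \]
A \emph{subscheme} of $\Gr(W,V)$ is a sub-faisceau $\sU(\fa,\fb)\fq\GL(W)$, where $\fa,\fb\subset S$ are $\GL(W)$-stable ideals with $\sU(\fa,\fb)\subset\St(W,V)$. For $W=\one$, stable means homogeneous. A faisceau is a \emph{quasi-projective scheme} if it is isomorphic to a subscheme of some $\PP(V)$. For vector spaces and for super-vector spaces these are the usual notions.

A point $x\in\PP(V)(R)$ is given, after an fppf extension, by a vector which is unique up to a unit. The submodule generated by that vector descends to an invertible submodule
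\begin{equation}\label{eq:Lx}
\cL_x\subset R\ot V,
\end{equation}
and the transpose of the inclusion is an epimorphism. This submodule determines $x$, and its formation commutes with base change. It is \emph{pure}: the map $M\ot_R\cL_x\to M\ot V$ is a monomorphism for every $R$-module $M$. Indeed, this map is obtained from the transpose by taking internal homomorphisms into $M$.

\section{Commutative algebra under moderate growth}\label{sec:growth}

This section prepares three tools: a form of generic flatness, a supply of geometric points, and a Frobenius twist.

\subsection{Schur-finite objects}
Let $X$ be an object of an additive $\Bbbk$-linear symmetric monoidal category $\mathcal{A}$ with $\one\neq0$. Let $\gamma_n(X)$ be the dimension of the image of $\Bbbk\fS_n\to\End(X^{\ot n})$. We call $X$ \emph{Schur-finite} if $\gamma_d(X)<d!$ for some $d$. The next lemma combines arguments of Latyshev \cite{L} and Deligne \cite{D2}; compare \cite[Section 4]{CEO1}.

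\begin{lemma}\label{lem:Schur}
We have the following.
\begin{itemize}
\item[(1)] If $\gamma_d(X)<d!$, then $\gamma_n(X)\le d^{2n}$ for all $n$.
\item[(2)] Direct sums, tensor products and duals of Schur-finite objects are Schur-finite. So are their quotients, if $\ot$ preserves epimorphisms.
\item[(3)] In a tensor category of moderate growth all objects are Schur-finite. Conversely, let $\mathcal{A}$ be essentially small, abelian and rigid, with $\End(\one)$ a field. If all its objects are Schur-finite, then it is a tensor category of moderate growth over that field.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The annihilator of $X^{\ot d}$ is a non-zero ideal of $\Bbbk\fS_d$, so it contains an element $a=1-\sum_{\tau\neq1}a_\tau\tau$. Suppose that $\sigma\in\fS_n$ has a decreasing subsequence of length $d$. Let $a$ act on the positions of that subsequence. Then $\sigma a$ acts as zero, so $\sigma$ acts as a linear combination of lexicographically smaller permutations. Hence the image of $\Bbbk\fS_n$ is spanned by the permutations without such a subsequence. Each of these is a union of fewer than $d$ increasing subsequences. It is therefore determined by a coloring of the positions and a coloring of the values, with fewer than $d$ colors.

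(2) We have $\gamma_n(X\ot Y)\le\gamma_n(X)\gamma_n(Y)$ and
\[ \gamma_n(X\oplus Y)\le\sum_i\binom{n}{i}^2\gamma_i(X)\gamma_{n-i}(Y). \]
By (1) both are less than $n!$ for large $n$. The other assertions are clear.

(3) The first assertion follows from $\gamma_n(X)\le\ell((X\ot X^*)^{\ot n})$. For the second, suppose that $X$ has a filtration with non-zero subquotients $X_1,\dots,X_n$. An element of $\Bbbk\fS_n$ which kills $X^{\ot n}$ kills $(X_1\oplus\dots\oplus X_n)^{\ot n}$. Distinct permutations carry the non-zero summand $X_1\ot\dots\ot X_n$ to distinct summands. Hence $\gamma_n(X)=n!$, and so Schur-finite objects have finite length. For $n=\ell(X^{\ot m})$ we obtain $n!\le\gamma_{mn}(X)\le d^{2mn}$. Since $n!\ge(n/3)^n$, this gives $n\le 3d^{2m}$.
\end{proof}

\subsection{Cramer's rule}
The next lemma replaces the expansion of a vanishing minor. The idea of extracting duality data from a linear relation among permutations appears in work of Etingof and Penneys \cite{EP}.

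\begin{lemma}\label{lem:Cramer}
Let $f:X\to Y$ be a morphism between dualizable objects of $\mathcal{A}$, with $X$ Schur-finite. Then there are an object $Z$, a non-zero morphism $c:Z\to\one$ and a morphism $g:Z\ot Y\to X$, such that
\begin{equation}\label{eq:r}
r:=c\ot\id_X-g\circ(\id_Z\ot f):Z\ot X\to X
\end{equation}
satisfies $f\circ r=0$.
\end{lemma}
\begin{proof}
Choose $n\ge0$ minimal such that $f^{\ot(n+1)}\circ a=0$ for some non-zero $a=\sum a_\sigma\sigma\in\Bbbk\fS_{n+1}$. Multiplying $a$ on the right by a permutation, we may assume $a_1\neq0$. Then $a'=\sum_{\sigma\in\fS_n}a_\sigma\sigma$ is non-zero, so $f^{\ot n}\circ a'\neq0$ by minimality. Put $Z=X^{\ot n}\ot(Y^*)^{\ot n}$, and let $c:Z\to\one$ be adjoint to $f^{\ot n}\circ a'$.

By adjunction regard each $f^{\ot(n+1)}\circ\sigma$ as a morphism $Z\ot X\to Y$. The terms of $f^{\ot(n+1)}\circ a$ with $\sigma\in\fS_n$ add up to $c\ot f$. If $\sigma$ moves $n+1$, the morphism equals $f\circ g_\sigma\circ(\id_Z\ot f)$. Here $g_\sigma:Z\ot Y\to X$ evaluates one factor $Y^*$ of $Z$ on $Y$, returns one factor $X$ of $Z$, and contracts the remaining factors in pairs through $f$. So $g=-\sum_{\sigma\notin\fS_n}a_\sigma g_\sigma$ has the required property.
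\end{proof}

\emph{In the rest of this section $\cC$ has moderate growth.}

\begin{prop}\label{prop:generic}
Let $B$ be a domain in $\Ind\cC$, let $U:\cC\to\cC'$ be a tensor functor, and let $R$ be a $U(B)$-algebra. Assume that $U(\fc)R=R$ for every non-zero ideal $\fc\subset B$. Then the functor $T(M)=R\ot_{U(B)}U(M)$ is exact on $B$-modules.
\end{prop}
\begin{proof}
We show that $\Tor_1^{U(B)}(R,U(M))=0$ for all $M$. Passing to filtered colimits, we may assume that $M$ is the cokernel of a map $f$ between finitely generated free modules. We must then show that $T(\Ker f)\to\Ker T(f)$ is an epimorphism.

Apply Lemma \ref{lem:Cramer} to $f$ in the category of $B$-modules. The image of $c$ is a non-zero ideal, so $T(c)$ is an epimorphism. By \eqref{eq:r}, the map induced by $T(r)$ on $T(Z)\ot_R\Ker T(f)$ is $T(c)\ot\id$, and its image is therefore $\Ker T(f)$. But $r$ factors through $\Ker f$.
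\end{proof}

\subsection{Geometric points}\label{subsec:points}
A domain in $\Ind\cC$ need not have a field of fractions, but its modules modulo torsion serve the same purpose. In characteristic zero this construction goes back to O'Sullivan \cite{OS}. See also \cite{CS2} for related questions of flatness.

\begin{lemma}\label{lem:fractions}
Let $A$ be a domain. There is a tensor functor $F:\cC\to\cC'$ to a tensor category of moderate growth over a field $K$, together with a $\Bbbk$-algebra map $\Hom(\one,A)\to K$, which has the following property. For every morphism $y:Y\to A$ with $Y$ finite, there is a morphism $F(Y)\to\one$ which is non-zero on $F(X)$ for every $X\subset Y$ with $y(X)\ne0$.
\end{lemma}
\begin{proof}
Call an $A$-module \emph{torsion} if each of its finite subobjects is killed by a non-zero subobject of $A$. Since $A$ is a domain, the torsion modules form a Serre subcategory. If $M$ is torsion, then so is $M\ot_AN$ for every $N$, and hence so is $\Tor_1^A(M,N)$. Thus $-\ot_AN$ preserves the class of maps with torsion kernel and cokernel. It follows that the Serre quotient $\mathcal{Q}$ is symmetric monoidal, with right exact tensor product, and that the quotient functor $Q$ is symmetric monoidal. The unit $Q(A)$ is simple, because $A$ is not torsion while $A/\fc$ is torsion for every ideal $\fc\ne0$. So $K=\End(Q(A))$ is a field.

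Let $f:X\to Y$ be a morphism between dualizable Schur-finite objects of $\mathcal{Q}$, with kernel $u:X'\to X$. We claim that $u\ot\id_N$ is a kernel of $f\ot\id_N$ for every $N\in\mathcal{Q}$. Take $c$ and $r$ as in Lemma \ref{lem:Cramer}. Then $c$ is an epimorphism, and $r=u\circ r'$ with $r'\circ(\id_Z\ot u)=c\ot\id_{X'}$. If $j:E\to X'\ot N$ satisfies $(u\ot\id_N)\circ j=0$, then
\[ j\circ(c\ot\id_E)=(r'\ot\id_N)\circ\bigl(\id_Z\ot((u\ot\id_N)\circ j)\bigr)=0, \]
and so $j=0$. If instead $j:E\to X\ot N$ is the kernel of $f\ot\id_N$, then $j\circ(c\ot\id_E)=(r\ot\id_N)\circ(\id_Z\ot j)$ factors through $u\ot\id_N$. This proves the claim.

Apply the claim to the transpose $f^*$. For all $E,N\in\mathcal{Q}$ we obtain
\begin{align*}
\Hom(E\ot\Coker f,N)&=\Ker\bigl(\Hom(E,N\ot Y^*)\to\Hom(E,N\ot X^*)\bigr)\\
&=\Hom(E,N\ot\Ker f^*).
\end{align*}
This bijection is induced by the evaluation $\Ker f^*\ot\Coker f\to\one$. Hence $\Coker f$ is dualizable, with dual $\Ker f^*$. Likewise $\Ker f$ is dual to $\Coker f^*$.

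Put $F(X)=Q(A\ot X)$. Let $\cC'$ be the full subcategory of $\mathcal{Q}$ generated by the $F(X)$, $X\in\cC$, under direct sums, tensor products, duals and cokernels. By the above and Lemma \ref{lem:Schur} (2), it is an abelian subcategory whose objects are dualizable and Schur-finite. By Lemma \ref{lem:Schur} (3) it is a tensor category of moderate growth over $K$. Finally, $y$ extends to $A\ot Y\to A$, and $Q$ turns this into the required morphism.
\end{proof}

For an object $Y$ of a tensor category, let $Y_{\nil}$ be the intersection of the kernels of all morphisms $Y\to\one$. Thus $Y/Y_{\nil}$ is the vector space $\Hom(Y,\one)^*$. Following \cite{C1} and \cite{CEO2}, we call the category \emph{maximally nilpotent} if $Y_{\nil}$ is nilpotent in $\Sym Y$ for every $Y$.

\begin{prop}\label{prop:F}
There is a tensor functor $F:\cC\to\cD$, where $\cD$ is a maximally nilpotent tensor category of moderate growth over an algebraically closed field $K\supset\Bbbk$.
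\end{prop}
\begin{proof}
Let $(X_\lambda\subset Y_\lambda)_\lambda$ represent all pairs in $\cC$ such that $X_\lambda$ is not nilpotent in $\Sym Y_\lambda$. In the algebra $P=\overline{\Bbbk}\ot\bigotimes_\lambda\Sym Y_\lambda$, all products $X_{\lambda_1}^{n_1}\cdots X_{\lambda_s}^{n_s}$, $s\ge0$, are non-zero finite subobjects. By Zorn's lemma there is an ideal $\fp$ which is maximal among those containing none of them. Every larger ideal contains one of them, so $P/\fp$ is a domain. Lemma \ref{lem:fractions} gives a tensor functor $F_1:\cC\to\cC_1$. The field of $\cC_1$ contains $\overline{\Bbbk}$, and for each $\lambda$ there is a morphism $F_1(Y_\lambda)\to\one$ which is non-zero on $F_1(X_\lambda)$.

Repeat this to get $\cC\to\cC_1\to\cC_2\to\cdots$, and let $\cD$ be the colimit. It is abelian and rigid, $K=\End(\one)$ is an algebraically closed field, and all objects are Schur-finite. So $\cD$ is a tensor category of moderate growth. For $Y\in\cD$, the pair $Y_{\nil}\subset Y$ comes from some $\cC_n$. If $Y_{\nil}$ were not nilpotent, then $\cC_{n+1}$ would contain a morphism $Y\to\one$ which is non-zero on $Y_{\nil}$. This is absurd.
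\end{proof}

We fix such a functor $F$. It will serve only to verify properties of objects which are constructed in $\cC$. For the next corollary compare \cite[Lemma 6.4.4]{C1}.

\begin{corollary}\label{cor:Noether}
Let $A$ be a finitely generated algebra in $\Ind\cC$. Then $A$ is Noetherian. Moreover, $F(A)$ has a largest nilpotent ideal, and the quotient $A_{\red}$ by that ideal is an ordinary reduced, finitely generated $K$-algebra.
\end{corollary}
\begin{proof}
Write $F(A)$ as a quotient of $\Sym Y$, and let $J$ be the ideal generated by the image of $Y_{\nil}$. Then $J$ is finitely generated and nilpotent, and $A'=F(A)/J$ is an ordinary finitely generated $K$-algebra. This proves the second assertion.

A finitely generated $F(A)$-module has a finite filtration whose subquotients are quotients of modules $A'\ot L$ with $L$ simple. Since $\End(L)=K$, the submodules of $A'\ot L$ correspond to the ideals of $A'$. So $F(A)$ is Noetherian. As $F$ is faithful and exact, so is $A$.
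\end{proof}

The functor $A\mapsto A_{\red}$ preserves tensor products. Hence an affine algebraic group $G=\Spec A$ gives an ordinary algebraic group $\Spec A_{\red}$ over $K$. We write $G(K)$ for its group of $K$-points, which are the algebra maps $F(A)\to\one$. We also obtain a \emph{Nullstellensatz}: if $\fb,\fc\subset A$ are ideals, and if $\fb$ vanishes on the zero set of $\fc$ in $\Spec A_{\red}$, then $\fb^n\subset\fc$ for some $n$.

\subsection{The Frobenius twist}
Suppose $p>0$, and let $q$ be a power of $p$. For $Y$ in any tensor category, $\Sym Y$ is a graded Hopf algebra in which $Y$ is primitive. Let $P_q(Y)\subset\Sym^qY$ be the kernel of $\Delta-\id\ot1-1\ot\id$, and put
\[ \Phi_q(Y)=P_q(Y^*)^*. \]
The functors $P_q$ and $\Phi_q$ commute with tensor functors. For a vector space $E$, the space $P_q(E)$ is spanned by the $q$-th powers. So both $P_q(E)$ and $\Phi_q(E)$ are naturally the Frobenius twist $E^{(q)}$. Frobenius twists were applied to the quotient problem in \cite{MZ1} and \cite{CS1}, and the next lemma is in the same spirit.

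\begin{lemma}\label{lem:Frobenius}
Let $Y$ be an object of a maximally nilpotent tensor category. For all large $q$, the natural maps
\[ P_q(Y)\to P_q(Y/Y_{\nil}),\qquad \Hom(\one,Y)^{(q)}\to\Phi_q(Y) \]
are isomorphisms.
\end{lemma}
\begin{proof}
The second map is the transpose of the first one for $Y^*$. Put $S=\Sym Y$ and $J=SY_{\nil}$, and choose $m$ with $J^m=0$. The Hopf algebra $\overline S=S/J=\Sym(Y/Y_{\nil})$ coacts on $S$, and it coacts trivially on $Y_{\nil}$. Each $J^i/J^{i+1}$ is thus a Hopf module over $\overline S$, and is a quotient of $Y_{\nil}^{\ot i}\ot\overline S$. By the Hopf-module theorem its coinvariants lie in degree $i$. So $S$ has no non-zero coinvariants in degrees $\ge m$. As $P_q(Y)\cap J$ is coinvariant, the first map is a monomorphism for $q\ge m$.

For surjectivity, let $R$ be any algebra and $I$ an ideal with $I^2=0$. An element $b\in\Hom(\one,R/I)$ gives, by pull-back, an extension $E_b$ of $\one$ by $I$. Its class $\delta(b)$ vanishes exactly when $b$ lifts to $\Hom(\one,R)$. The object $(E_b\ot E_{b'})/(I\ot I)$ is the extension of $\one$ by $I\oplus I$ with class $(\delta(b),\delta(b'))$, and multiplication maps it to $E_{bb'}$. Hence $\delta(bb')=b'\delta(b)+b\,\delta(b')$, and so $b^p$ always lifts.

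By iteration, some $p$-power of any given $y\in Y/Y_{\nil}$ lifts to an element $s\in\Hom(\one,S)$, which we may take homogeneous. The element $\Delta(s)-s\ot1-1\ot s$ of the commutative ring $\Hom(\one,S\ot S)$ vanishes modulo a nilpotent ideal. So $s^{p^j}$ is primitive for all large $j$. It remains to let $y$ run through a basis.
\end{proof}

\section{The main theorem and its consequences}\label{sec:main}

In Sections \ref{subsec:orbits}--\ref{subsec:main}, $\cC$ has moderate growth, $G=\Spec A$ is an affine algebraic group in $\cC$, and $H$ is a closed subgroup. We keep the functor $F$ of Proposition \ref{prop:F}.

\subsection{Orbits}\label{subsec:orbits}
Let $v$ be a vector of a $G$-module $V$. The orbit map $g\mapsto gv$ corresponds to an algebra map $\Sym(V^*)\to A$. Let $\fa$ be its kernel and $B$ its image. With $G$ acting by left translations, $B\subset A$ are algebras in $\Ind\Rep G$. We call $B$-modules in that category \emph{equivariant}. For ordinary Hopf algebras, the flatness proved below is a case of a theorem of Masuoka and Wigner \cite{MW}.

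\begin{prop}\label{prop:orbit}
We have the following.
\begin{itemize}
\item[(1)] The functor $M\mapsto\one\ot_BM$, the fiber at $v$, is exact on equivariant $B$-modules.
\item[(2)] There is a $G$-stable ideal $\fb\subset\Sym(V^*)$ such that the orbit map is faithfully flat onto $\sU(\fa,\fb)$.
\item[(3)] The orbit map induces an isomorphism $G\fq G_v\simeq\sU(\fa,\fb)$.
\end{itemize}
\end{prop}
\begin{proof}
(1) By the Hopf-module theorem,
\begin{equation}\label{eq:cA}
\fc A=A\quad\text{for every non-zero $G$-stable ideal }\fc\subset B.
\end{equation}
Hence $B$ is a domain in $\Ind\Rep G$, and $\varepsilon(\fc)\ne0$ for all such $\fc$. Apply Proposition \ref{prop:generic} to the forgetful functor $\Rep G\to\cC$ and to $R=\one$.

(2) Let $M$ be any $B$-module in $\Ind\cC$. The action $\alpha:G\times\Spec B\to\Spec B$ is equivariant when $G$ acts on the source through the first factor alone. Restricting scalars along $\alpha$, we make the $A\ot B$-module $A\ot M$ into an equivariant $B$-module, which depends exactly on $M$. The fiber $\alpha^{-1}(v)$ is identified with $G$ by $g\mapsto(g^{-1},gv)$. So the fiber of $A\ot M$ at $v$ is $A\ot_BM$. By (1), $A$ is flat over $B$.

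The morphism $\Spec A_{\red}\to\Spec B_{\red}$ is a dominant orbit map of an ordinary algebraic group. Its image $\Omega$ is therefore open. Let $\fp_1,\dots,\fp_s$ be the generic points of the complement, and let $\kappa_j$ be the residue field at $\fp_j$. The algebra $\kappa_j\ot_{F(B)}F(A)$ is zero modulo a nilpotent ideal, and hence is zero. So the functor $\kappa_j\ot_{F(B)}F(-)$ does not preserve the monomorphism $B\to A$ of equivariant modules. By Proposition \ref{prop:generic}, some non-zero $G$-stable ideal $\fc_j\subset B$ vanishes at $\fp_j$. Put $\fb=\fc_1\cdots\fc_s$, and use the same letter for its preimage in $\Sym(V^*)$. Then $\fb$ vanishes outside $\Omega$, and $\fb A=A$ by \eqref{eq:cA}.

Let $M$ be a $B$-module generated by a finite subobject $X$. If $\fb^nM=0$, then $A\ot_BM=0$. Conversely, suppose $A\ot_BM=0$. The annihilator $\fc$ of $M$ is the kernel of the natural map $B\to M\ot X^*$. By flatness $\fc A=A$, so the zero set of $\fc$ is disjoint from $\Omega$. The Nullstellensatz gives $\fb^n\subset\fc$ for some $n$.

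(3) By Corollary \ref{cor:Noether}, $A$ is finitely presented over $B$. By Lemma \ref{lem:ff}, every $R$-point of $\sU(\fa,\fb)$ thus lifts to $G$ over the fppf extension $R\to A\ot_BR$. Finally, $gv=g'v$ if and only if $g^{-1}g'$ lies in $G_v$.
\end{proof}

\subsection{The key construction of lines}
We begin as in the classical case.

\begin{lemma}\label{lem:subobject}
The subgroup $H$ is the stabilizer of a subobject $W$ of some $G$-module $V$.
\end{lemma}
\begin{proof}
The ideal $I$ of $H$ is finitely generated, by Corollary \ref{cor:Noether}. Choose a finite subobject $V\subset A$, stable under right translations, such that $W=V\cap I$ generates $I$. Then $H$ stabilizes $W$. If $g\in G(R)$ stabilizes $W$, evaluation at the identity shows that $g:A\to R$ kills $W$. So $g\in H(R)$.
\end{proof}

The next lemma disposes of nilpotent thickenings.

\begin{lemma}\label{lem:thick}
Suppose that $H$ fixes a vector $v$ of some $G$-module, and that $G_v(K)=H(K)$. Then $H$ is the stabilizer of a vector of some $G$-module.
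\end{lemma}
\begin{proof}
The stabilizers of $H$-fixed vectors are closed under finite intersections, as one sees by taking direct sums. Since $A$ is Noetherian, there is a smallest one, $H'$. We may assume $H'=G_v$. We will show that $H'=H$.

Let $G$ act on $A$ by right translations. A finite subobject $X\subset A^H$ lies in a $G$-module $M\subset A$. It gives an $H$-fixed vector of $M\ot X^*$, where $G$ acts trivially on $X^*$. That vector is fixed by $H'$. Hence $A^H=A^{H'}$.

Let $B$ be attached to $v$ as in Section \ref{subsec:orbits}, so that $\one\ot_BA=\cO(H')$. Now $A^H$ is the equalizer of two maps $A\rightrightarrows A\ot\cO(H)$ of equivariant $B$-modules. By Proposition \ref{prop:orbit} (1) we have $\one\ot_BA^H=\cO(H')^H$. The same holds with $H'$ in place of $H$. Therefore
\[ \cO(H')^H=\cO(H')^{H'}=\one. \]

The ideal $I$ of $H$ in $\cO(H')$ is nilpotent, by the Nullstellensatz. Suppose $I\ne0$, and take $m\ge1$ with $I^m\ne0=I^{m+1}$. Then $I^m$ is a non-zero Hopf module over $\cO(H)$, so it has non-zero $H$-invariants. Thus $I$ contains $\one$, which is absurd.
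\end{proof}

\begin{lemma}\label{lem:almost}
Suppose $p>0$. There are a character $\chi:H\to\Gm$ and a non-zero vector $u$ of a $G$-module, such that $hu=\chi(h)u$ for all points $h$ of $H$, and such that every $g\in G(K)$ which stabilizes the line spanned by $F(u)$ lies in $H(K)$.
\end{lemma}
\begin{proof}
Take $i:W\hookrightarrow V$ as in Lemma \ref{lem:subobject}. Put $Y'=W\ot W^*$ and $Y=V\ot W^*$, \emph{with trivial action on the factor} $W^*$. Thus $Y'$ is an $H$-submodule of the $G$-module $Y$. Consider the $K$-vector spaces
\[ E'=\Hom(\one,FY')=\End(FW)\ \subset\ E=\Hom(\one,FY)=\Hom(FW,FV). \]
By Lemma \ref{lem:Frobenius} we can choose $q$ such that $F$ turns $\Phi_q(Y')\to\Phi_q(Y)$ into the inclusion $E'^{(q)}\subset E^{(q)}$. By naturality, $G(K)$ acts on $E^{(q)}$ through the twist of its action on $E$.

Put $r=\dim E'$, and let $\wedge^r$ denote the image of the antisymmetrizer on the $r$-th tensor power. Consider the $H$-module map
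\[ L:=\wedge^r\Phi_q(Y')\to\wedge^r\Phi_q(Y). \]
It is a monomorphism, and $L$ is invertible, because both statements hold after applying $F$. So $H$ acts on $L$ through a character $\chi$. Let $u$ be the resulting vector of $\wedge^r\Phi_q(Y)\ot L^*$, where $G$ acts trivially on $L^*$.

Suppose that $g\in G(K)$ stabilizes the line of $F(u)$. Then it stabilizes $E'^{(q)}$, and hence $E'$. In particular $g\circ F(i)\in E'$. So $g$ maps $FW$ into itself, and onto itself by comparison of lengths. Thus $g\in H(K)$.
\end{proof}

\begin{prop}\label{prop:line}
Suppose that $p>0$, or that $\cC$ is Tannakian. Then $H$ is the stabilizer of a subobject $\one\subset V$ of some $G$-module $V$.
\end{prop}
\begin{proof}
Suppose $p>0$, and take $\chi$ and $u:\one\to V_0$ as in Lemma \ref{lem:almost}. Let $G\times\Gm$ act on $V_0$ by $(g,t)x=t^{-1}gx$. The graph $\widetilde H$ of $\chi$ fixes $u$, and it has the same $K$-points as the stabilizer of $u$. By Lemma \ref{lem:thick}, $\widetilde H$ is the stabilizer of a vector of some $G\times\Gm$-module. Decompose that module by weights. We obtain finitely many $G$-modules $M_n$, $n\in\mathbb{Z}$, with vectors $w_n$, such that
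\[ \widetilde H=\{\,(g,t)\mid gw_n=t^nw_n\ \text{for all }n\,\}. \]
Choose $N\ge1$ larger than all these $n$, and put
\[ v=u^{\ot N}+\sum_nw_n\ot u^{\ot(N-n)},\qquad V=V_0^{\ot N}\oplus\bigoplus_nM_n\ot V_0^{\ot(N-n)}. \]
Then $v\ne0$, and $H$ acts on $v$ through $\chi^N$.

Conversely, suppose that $g\in G(R)$ satisfies $gv=\lambda v$ for a unit $\lambda$. Then $(gu)^{\ot N}=\lambda u^{\ot N}$. Apply the projection $\pi:V_0\to\Coker u$ to the first factor, and $g^{-1}$ to the others. We get $\pi(gu)\ot u^{\ot(N-1)}=0$. Since $u$ is a monomorphism and $\ot$ is exact, $\pi(gu)=0$. So $gu=tu$ with $t^N=\lambda$. The other components of $gv=\lambda v$ now give $gw_n=t^nw_n$. Hence $g\in H(R)$.

Next suppose that $\cC$ is Tannakian. Take $W\subset V$ as in Lemma \ref{lem:subobject}, and let $r$ be the dimension of the image of $W$ in vector spaces. Then $L=\wedge^rW$ is invertible, and its stabilizer in $\wedge^rV$ is $H$, since this is so for vector spaces. It remains to tensor with $L^*$, given the trivial action.
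\end{proof}

\subsection{The main theorem}\label{subsec:main}

\begin{theorem}\label{mainthm}
Let $\cC$ be a tensor category of moderate growth over an arbitrary field. Let $G$ be an affine algebraic group in $\cC$, and let $H$ be a closed subgroup.
\begin{itemize}
\item[(1)] The subgroup $H$ is the stabilizer of a subobject $W$ of a $G$-module $V$. For every such pair $W\subset V$, the orbit map identifies the faisceau $G\fq H$ with a $G$-stable subscheme of $\Gr(W,V)$.
\item[(2)] If $p>0$, or if $\cC$ is Tannakian, one can choose $W=\one$. Then $G\fq H$ is a $G$-stable subscheme of $\PP(V)$, and so it is a quasi-projective scheme.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:subobject} and Proposition \ref{prop:line}, only the second sentence of (1) remains to be proved. Let $\widetilde G=G\times\GL(W)$ act on $V\ot W^*$ by $(g,a)f=gfa^{-1}$, and regard the inclusion $i:W\to V$ as a vector. By Proposition \ref{prop:orbit} there are $\widetilde G$-stable ideals $\fa,\fb$ such that $\sU(\fa,\fb)$ consists exactly of those points which have the form $gia^{-1}$ after an fppf extension. In particular $\sU(\fa,\fb)\subset\St(W,V)$. Hence $g\mapsto gi$ defines an epimorphism of faisceaux
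\[ G\to\sU(\fa,\fb)\fq\GL(W). \]
Two points $g,g'\in G(R)$ have the same image if and only if $g'i=gia$ for some $a$, after an fppf extension. This is equivalent to $g^{-1}g'\in H(R)$.
\end{proof}

\subsection{The exact range of quasi-projectivity}
From now on $\cC$ is an \emph{arbitrary} tensor category. Fix $X\in\cC$, and put
\[ E=X\ot X^*,\qquad O=\Sym(E^*). \]
The $R$-points of $\Spec O$ form the ordinary ring $\End_R(R\ot X)$. Let $z\in\End_O(O\ot X)$ be the generic endomorphism. Part (a) of the next lemma rests on the Razmyslov--Procesi correspondence between identities and elements of group algebras; see \cite{P}.

\begin{lemma}\label{lem:PI}
The object $X$ is Schur-finite in each of the following cases.
\begin{itemize}
\item[(a)] The rings $\End_R(R\ot X)$, for all algebras $R$, satisfy a common non-zero polynomial identity over $\Bbbk$.
\item[(b)] There are $Z\in\cC$, an integer $N$ and morphisms $c_i:Z\to\Sym^i(E^*)$, $0\le i<N$, not all zero, such that $\sum_ic_i\,z^{N-i}=0$ as a morphism $Z\to O\ot E$.
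\end{itemize}
\end{lemma}
\begin{proof}
(a) By linearization we may assume that the identity is multilinear, say $\sum_{\tau\in\fS_m}a_\tau x_{\tau(1)}\cdots x_{\tau(m)}$. Substituting generic endomorphisms, we see that it vanishes as a morphism $E^{\ot m}\to E$. Under the identification $\Hom(E^{\ot m},E)=\End(X^{\ot(m+1)})$, the $m!$ monomials are given by the $m!$ cycles of length $m+1$. So $\gamma_{m+1}(X)<(m+1)!$.

(b) Let $e$ be minimal with $c_e\ne0$, and put $n=N-e$. Adjoin further generic endomorphisms $x_1,\dots,x_{n-1}$, so that we work over $S=\Sym((E^*)^{\oplus n})$. Consider the non-zero non-commutative polynomial
\[ \psi=\sum_{\sigma\in\fS_n}\op{sgn}(\sigma)\,z^{\sigma(1)}x_1z^{\sigma(2)}\cdots x_{n-1}z^{\sigma(n)}. \]
It is the value of an alternating multilinear map at $z,z^2,\dots,z^n$. The given relation expresses $c_ez^n$ through $z,\dots,z^{n-1}$. Hence $c_e\psi=0$. This means that $CY=0$, where $C\subset S_e$ is the image of $c_e$, and $Y\subset S$ is the image of the coefficient map $E^*\to S$ of $\psi$.

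We claim that $Y^{e+1}=0$. Let $\Delta$ be the coproduct of $S$, and compute in $S\ot(S/S_{>e})$. The ideal $\mathfrak n$ generated by $1\ot S_{>0}$ satisfies $\mathfrak n^{e+1}=0$, and $Y\ot1\subset\Delta(Y)+\mathfrak n$. So $Y^{e+1}\ot1$ lies in the ideal generated by $\Delta(Y)$, and is killed by $\Delta(C)$. The component of this equation in $S\ot S_e$ reads $Y^{e+1}\ot C=0$. This proves the claim. Thus $\psi^{e+1}$ is an identity as in (a).
\end{proof}

\begin{prop}\label{prop:converse}
Let $G=\GL(X\oplus X)$, and let $H$ be the stabilizer of the first summand. Then $X$ is Schur-finite, either if
\begin{itemize}
\item[(a)] there is a monomorphism $G\fq H\to\PP(V)$, not necessarily equivariant, or
\item[(b)] $G\fq H$ is glued from affine quotients.
\end{itemize}
\end{prop}

We first set up the computation which is common to both cases. Let $S=O[a]$, where $a$ is a scalar variable. Give $E^*$ and $a$ \emph{degree} $1$. Give $E^*$ \emph{weight} $1$, and $a$ weight $-1$. Let $O_{(N)}$ and $S_{(N)}$ be the quotients of $O$ and $S$ by all terms of degree $>N$. Put
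\[ u(z)=\begin{pmatrix}1&0\\z&1\end{pmatrix},\qquad
g=\begin{pmatrix}1&-a\\0&1\end{pmatrix}u(z)\in G(S),\qquad w=\sum_{n\ge0}a^nz^{n+1}. \]
The first column of $g$ has the entries $1-az$ and $z$, and $w=z(1-az)^{-1}$. Therefore
\begin{equation}\label{eq:gw}
gH=u(w)H\quad\text{over every }S_{(N)}.
\end{equation}
Note that $w$ has weight $1$. It suffices to prove the following statement.
\begin{itemize}
\item[$(*)$] There are $Z\in\cC$ and a non-zero morphism $c:Z\to S$ of a single weight $j$, such that the series $c\,w$ has bounded degree.
\end{itemize}
Indeed, write $c=\sum_ic_ia^{i-j}$ with $c_i:Z\to\Sym^i(E^*)$. For large $N$, the terms of degree $N$ in $z$ give $\sum_ic_iz^{N-i}=0$. So Lemma \ref{lem:PI} (b) applies.

\begin{proof}[Proof in Case (a)]
By \eqref{eq:Lx}, each point $x\in(G\fq H)(R)$ gives a pure invertible submodule $\cL_x\subset R\ot V$, which determines $x$. The base point gives an invertible subobject of $V$. Tensoring $V$ and all $\cL_x$ with its dual, we may assume that this subobject is $v:\one\hookrightarrow V$. Let $\pi:V\to V'$ be the cokernel of $v$.

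For $N\ge1$ let $\cM\subset O_{(N)}\ot V$ be the submodule given by $u(z)H$, and let $\fm\subset O_{(N)}$ be the ideal generated by $E^*$. Then $\pi$ maps $\cM$ into $\fm\ot V'$. It induces a morphism
\[ \one=\cM/\fm\cM\to(\fm/\fm^2)\ot V'=E^*\ot V'. \]
We regard this as a morphism $f_1:E\to V'$; it is the differential at the base point. It is a monomorphism. To see this, let $E_0$ be its kernel, and let $R=\one\oplus E_0^*$ be the corresponding square-zero quotient of $O$. Over $R$, the submodule given by $u(z)H$ lies in $Rv$, and it equals $Rv$ modulo a nilpotent ideal. So it equals $Rv$. Hence $u(z)\in H(R)$, which forces $E_0=0$.

Choose a non-zero morphism $\sigma:Z\to\cL_{gH}\subset S\ot V$ with $Z$ finite. Decompose it by weight as $\sigma=\sigma_j+\sigma_{j+1}+\cdots$, with $\sigma_j\ne0$. Let $N$ exceed the degree of $\sigma$, and make $S_{(N)}$ an $O_{(N)}$-algebra by $z\mapsto w$. By \eqref{eq:gw}, the image of $\sigma$ in $S_{(N)}\ot V$ lies in $S_{(N)}\ot_{O_{(N)}}\cM$. The terms of weight $\ge j$ form an $O_{(N)}$-submodule $S^{\ge j}$ of $S_{(N)}$, and $\fm S^{\ge j}\subset S^{\ge j+1}$. By purity, applied to $S_{(N)}/S^{\ge j}$, the image of $\sigma$ lies in $S^{\ge j}\ot_{O_{(N)}}\cM$.

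Reducing modulo $S^{\ge j+1}$ we find that $\sigma_j=c\ot v$, with $c\neq0$ of weight $j$. Applying $\pi$ and reducing modulo $S^{\ge j+2}$, we find that
\[ \pi(\sigma_{j+1})=c\,f_1(w). \]
This holds for all large $N$, and the left-hand side has bounded degree. Since $f_1$ is a monomorphism, $(*)$ follows.
\end{proof}

\begin{proof}[Proof in Case (b)]
Among the ideals of Definition \ref{def:glued} choose one, $I$, with $\varepsilon(I)\ne0$. Let $\Spec A'=\sD(I)$. Then $u(z)$ over $O_{(N)}$, and $g$ over $S_{(N)}$, are points of $\sD(I)$. A finite subobject $V^*\subset A'^H$ defines an $H$-invariant $V$-valued function $f$ on $\sD(I)$. Expand it as $f(u(z))=f_0+f_1(z)+f_2(z)+\cdots$, where $f_n$ has degree $n$.

Choose $V^*$ so large that the kernel $E_0$ of $f_1:E\to V$ is minimal. Over $R=\one\oplus E_0^*$, the points $u(z)$ and $1$ then agree on all of $A'^H$. By the Galois property $u(z)\in H(R)$, and so $E_0=0$.

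Let $A=\cO(G)$. The cokernel of $A\to A'$ is killed by $A'\ot_A-$, and by flatness so are its submodules. By Definition \ref{def:ff}, $I^nV^*$ therefore lies in the image of $A$ for some $n$. Take a finite subobject $Z\subset I^n$ with $\varepsilon(Z)\ne0$. The point $g:A\to S$ restricts to a non-zero morphism $c':Z\to S$. By \eqref{eq:gw}, the series $c'\cdot(f_1(w)+f_2(w)+\cdots)$ has bounded degree. Let $c$ be the non-zero component of $c'$ of lowest weight, say $j$. Since $f_n(w)$ has weight $n$, the component of weight $j+1$ of the series is $c\,f_1(w)$. This gives $(*)$.
\end{proof}

\begin{theorem}\label{thm:range}
For a tensor category $\cC$ over an arbitrary field, the following are equivalent:
\begin{itemize}
\item[(i)] For every affine algebraic group $G$ in $\cC$ and every closed subgroup $H$, the faisceau $G\fq H$ is a quasi-projective scheme;
\item[(ii)] Every such $H$ is the stabilizer of a subobject $\one\subset V$ of a $G$-module;
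\item[(iii)] Either $p>0$ and $\cC$ has moderate growth, or $p=0$ and $\cC$ is Tannakian.
\end{itemize}
\end{theorem}
\begin{proof}
Tannakian categories have moderate growth. So (iii) implies (i) and (ii), by Theorem \ref{mainthm}. Each of (i) and (ii) provides monomorphisms $G\fq H\to\PP(V)$. By Proposition \ref{prop:converse} and Lemma \ref{lem:Schur} (3), $\cC$ then has moderate growth.

It remains to show that $\cC$ is Tannakian if moreover $p=0$. We use two known facts over an algebraically closed field $K$ of characteristic zero. First, every tensor category of moderate growth over $K$ has a tensor functor to super-vector spaces \cite{D2}. Second, every line bundle on the super-Grassmannian of $(1|1)$-planes in $K^{2|2}$ has bidegree of the form $(r,-r)$ on the underlying $\PP^1\times\PP^1$; see \cite{PS} and \cite[Chapter 4, Section 3]{Manin}.

By the first fact and Proposition \ref{prop:F}, there is a tensor functor $F'$ from $\cC$ to super-vector spaces over $K$. Suppose that some $F'(X)$ is not purely even. Replacing $X$ by $X\oplus\one$, we may assume $K^{1|1}\subset F'(X)$. Take $G$, $H$ and $V$ as in the proof of Proposition \ref{prop:converse} in Case (a). The generic point of $G$ gives an $H$-invariant invertible submodule of $\cO(G)\ot V$ whose inclusion has an epimorphism as its transpose. Applying $F'$, we obtain a morphism from the super-Grassmannian $F'G/F'H$ to $\PP(F'V)$. Its differential at the base point is $F'(f_1)$, which is injective. Restrict this morphism to the super-Grassmannian of $(1|1)$-planes in $K^{1|1}\oplus K^{1|1}$, embedded through the base point. It is then non-constant on both rulings of $\PP^1\times\PP^1$ through that point. So the pull-back of $\cO(1)$ has two positive degrees, contrary to the second fact.
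\end{proof}

\begin{rem}
Proposition \ref{prop:orbit} (2) also characterizes moderate growth, in every characteristic. Let $\GL(X)$ act on $E$ by left multiplication, and take $v=\id_X$. Let $y$ be the generic automorphism. If the conclusion holds, then some $\fb^n$ kills the cokernel of $y:B\ot X\to B\ot X$. So there is a finite subobject $c:Z\hookrightarrow B$, with $\varepsilon\circ c\ne0$, such that $c\,y^{-1}$ has its coefficients in $B$. Substituting $y=1-z$ and expanding in $z$, we obtain a relation as in Lemma \ref{lem:PI} (b).
\end{rem}

\subsection{The exact range of gluing}
We now decide, for $p>0$, when the quotient can be built in the manner of \cite{MT}.

\begin{theorem}\label{thm:glue}
Suppose $p>0$. For a tensor category $\cC$, the following are equivalent:
\begin{itemize}
\item[(i)] For every affine algebraic group $G$ in $\cC$ and every closed subgroup $H$, the faisceau $G\fq H$ is glued from affine quotients;
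\item[(ii)] For every $Y\in\cC$ there are finitely many invertible subobjects $L_j\subset\Sym^{n_j}Y$, $n_j>0$, which generate an ideal of $\Sym Y$ containing a power of $Y$.
\end{itemize}
In this case $\cC$ has moderate growth. Moreover, in Definition \ref{def:glued} one can arrange that each $A_j^H$ is Noetherian and that $\sD(I_j)\fq H=\Spec A_j^H$.
\end{theorem}
\begin{proof}
(ii) $\Rightarrow$ (i). We first show that $\cC$ has moderate growth. Given $X$, apply (ii) to $Y=E^*\oplus E^*$. Suppose that the ideal generated by $L_1,\dots,L_m$ contains $Y^N$. Then $\Sym^nY$ is a quotient of a direct sum of at most $(n+1)^m$ objects $L\ot\Sym^{<N}Y$, with $L$ invertible. So $\dim\Hom(\one,\Sym^nY\ot E)$ grows at most polynomially. This space contains the $2^n$ words of length $n$ in two generic endomorphisms, which are thus linearly dependent for large $n$. By Lemma \ref{lem:PI} (a), $X$ is Schur-finite.

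Now let $H\subset G=\Spec A$ be the stabilizer of the subobject $v:\one\hookrightarrow V$, as in Theorem \ref{mainthm}. Apply Proposition \ref{prop:orbit} to $G\times\Gm$ and $v$. We obtain a graded subalgebra $B\subset A[t^{\pm1}]$, generated by $B_1$, and a non-zero stable ideal $\fb\subset B$. Choose $d>0$ with $\fb_d\ne0$. By \eqref{eq:cA} and Definition \ref{def:ff}, $B\fb_d$ contains a power of $\fb$. Apply (ii) to $\fb_d$. We get homogeneous morphisms $s_j:L_j\to\fb$ of positive degrees, with $L_j$ invertible, whose images generate an ideal containing a power of $\fb$. Replacing the $s_j$ by their squares, we may assume that the symmetry of $L_j\ot L_j$ is the identity. Let $I_j\subset A$ be generated by the image of $s_j$ at $t=1$. These ideals are $H$-stable, since $H$ acts on each $B_n$ through a character. Their sum is $A$.

Fix $s=s_j$ and $L=L_j$. For a $B$-algebra $B'$ put
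\[ B'[s^{-1}]=(B'\ot\Sym L^*)/(s-1)=\varinjlim_n B'\ot(L^*)^{\ot n}, \]
where $s$ is regarded as a morphism $\one\to B'\ot L^*$. The second description shows that $A_j=A[s^{-1}]$ gives an embedding onto $\sD(I_j)$.

The algebra $R=B[s^{-1}]$ is $\mathbb{Z}$-graded. It satisfies $R_1R_{-1}=R_0$, because $B$ is generated by $B_1$. So $R_nR_{-n}=R_0$ for all $n$, and a graded $R$-module $M$ with $M_0=0$ is zero. The exact functor $M\mapsto M_0$ has the fully faithful left adjoint $R\ot_{R_0}-$. It is therefore an equivalence from graded $R$-modules to $R_0$-modules; this is Dade's argument \cite{Da}. It follows that $R$ is faithfully flat over $R_0$, and that $R\ot_{R_0}R\simeq R\ot\cO(\Gm)$.

By Lemma \ref{lem:ff}, $A_j[t^{\pm1}]$ is faithfully flat over $R$. Hence $A_j$ is faithfully flat over $R_0$. Two points $g,g'$ of $\sD(I_j)$ have the same image in $\Spec R_0$ if and only if $gv$ and $g'v$ differ by a unit, that is, if and only if $g^{-1}g'$ lies in $H$. Thus $A_j\ot_{R_0}A_j\simeq A_j\ot\cO(H)$, and $R_0=A_j^H$ by descent. This proves (i).

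For every $Y\in\cC$, the same equivalence for $R\ot\Sym Y$ shows that $R_0\ot\Sym Y$ is Noetherian. So $R_0$ is Noetherian, and $A_j$ is finitely presented over it. This gives the last assertion of the theorem.

(i) $\Rightarrow$ (ii). By Proposition \ref{prop:converse}, $\cC$ has moderate growth. Let $F$ be as in Proposition \ref{prop:F}, and let $Y\in\cC$. Put $T=P_q(Y)\subset\Sym^qY$, with $q$ large. By Lemma \ref{lem:Frobenius}, $F(T)$ is a vector space, and the ideal generated by $T$ contains a power of $Y$. We may assume $T\ne0$. Since the image of an invertible object is invertible or zero, it suffices to prove (ii) for $V^*=T\oplus\one$ in place of $Y$.

Let $G=\Spec A=\GL(V)$, and let $H$ be the stabilizer of the summand $\one$. Then $FG$ is an ordinary general linear group, and $FG/FH=\PP(FV)$ has positive dimension. Let $I\ne0$ be one of the ideals of Definition \ref{def:glued}, with $\sD(I)=\Spec A'$. We claim that $FA'$ is an ordinary algebra, with $\Spec FA'=\sD(FI)$.

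Let $Z\subset I$ be a finite generating subobject, and let $x_1,\dots,x_m$ be a basis of $FZ$. Put $R=(A\ot\Sym Z^*)/(\zeta-1)$, where $\zeta:\one\to A\ot Z^*$ is adjoint to the inclusion. Then $IR=R$, so $A\to R$ factors through $A'$. Moreover, $FR$ admits an $FA$-algebra map to each $FA[x_i^{-1}]$. The epimorphism of algebras $FA[x_i^{-1}]\to FA'[x_i^{-1}]$ thus has a retraction, and is an isomorphism. The $x_i$ generate the unit ideal of $FA'$, so $FA'$ embeds into $\prod_iFA'[x_i^{-1}]$. The claim follows.

The extension $FA'\supset F(A'^H)$ of ordinary algebras satisfies
\begin{equation}\label{eq:FGalois}
FA'\ot_{F(A'^H)}FA'\simeq FA'\ot\cO(FH).
\end{equation}
Let $\Omega=\sD(FI)/FH$, an open subset of $\PP(FV)$. Its ring of regular functions is $F(A'^H)$.

Define a homogeneous ideal $\fc\subset\Sym(V^*)$ by letting $\fc_n$ be the preimage of $I$ under the orbit map $\Sym^n(V^*)\to A$. Then $F\fc$ defines a closed subscheme of $\PP(FV)$ whose complement is $\Omega$. The dual of a finitely presented module is the kernel of the transposed presentation, so it commutes with $F$. Hence the double dual $\fc^{\vee\vee}\subset\Sym(V^*)$ is sent by $F$ to the principal ideal generated by the greatest common divisor $h$ of $F\fc$. The lowest non-zero component $L$ of $\fc^{\vee\vee}$ satisfies $FL=Kh$, and so is invertible. By \eqref{eq:FGalois} the regular functions on $\Omega$ separate points, so $h$ is not constant.

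We claim that $\Omega$ is the whole complement $\Omega_h$ of the hypersurface $h=0$. It is an open subset of $\Omega_h$, with complement of codimension at least $2$. The same is then true of the preimages of $\Omega$ and $\Omega_h$ in the smooth variety $FG$. Both preimages are affine, the first by the preceding claim. Hence they coincide, and $\Omega=\Omega_h$.

As $I$ runs through the non-zero $I_j$, the sets $\Omega$ cover $\PP(FV)$. So the corresponding forms $h$ have no common zero. By the Nullstellensatz, the corresponding subobjects $L$ satisfy (ii).
\end{proof}

\begin{rem}
Condition (ii) holds for super-vector spaces, since every object is a direct sum of invertible ones. By Lemma \ref{lem:Frobenius} it holds in every maximally nilpotent category, and so in the categories considered in \cite{CS1}. It holds in many further categories. One example is $\Rep\Gamma$ for a finite group $\Gamma$, by Noether's finiteness theorem. It fails in $\Rep\op{SL}_2$, since $\Sym^n(\Bbbk^2)$ has no one-dimensional submodule for $n>0$. So the embedding of Theorem \ref{mainthm} cannot be replaced by an affine covering in general.
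\end{rem}

\subsection{Supergroups and Brundan's conditions}
Finally, let $\cC$ be the category of super-vector spaces, with $p\ne2$. Super-Grassmannians are Noetherian superschemes. So Theorem \ref{mainthm} (1) contains the statement of \cite{MZ1} and \cite{MT} that $G\fq H$ is a Noetherian superscheme $G/H$. The local description of its structure sheaf as an exterior algebra \cite[Remark 4.13]{MT} is a finer feature of supersymmetry, which we do not generalize here.

The last of Brundan's conditions \cite{B} asks that the ordinary quotient $G_{\mathrm{ev}}/H_{\mathrm{ev}}$ of the underlying algebraic groups be projective. By \cite[Proposition 4.16]{MT}, that quotient is the scheme associated with $G/H$. If the condition holds and $p>2$, then the embedding $G/H\to\PP(V)$ of Theorem \ref{mainthm} (2) has closed image. Hence $G/H$ is a projective superscheme, with a very ample line bundle induced from a character of $H$. For supergroups such projectivity can also be extracted from the Frobenius-kernel method of \cite{MZ1}. In characteristic zero it fails for the super-Grassmannian used in the proof of Theorem \ref{thm:range}.

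\end{document}
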